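\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\dashv$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\ta}{\mathbf a}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{One-Sided Counting Constraints\\ in Arithmetic and in Flat Array Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Presburger arithmetic remains decidable if one can count the solutions of a formula in one variable, and becomes undecidable if one can count pairs. We prove that it is decidable with counting of tuples of any length, with arbitrary nesting and arbitrary quantifier alternation, provided that all counts are bounded from below and occur positively. In particular, truth is decidable for the sentences of first-order arithmetic whose products and powers occur only on the larger side of unnegated inequalities. The reason is that every such sentence is equivalent to a computable linear approximation of itself. One product on the wrong side already gives undecidability. We derive decision procedures for flat array fragments with function symbols of any arity, with nonlinear constraints on entries, and with sums.
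\end{abstract}

\section{Introduction}

Decision procedures for cardinality constraints usually work by reduction to Presburger arithmetic. This is the case for BAPA~\cite{bapa}, which counts uninterpreted sets. It is also the case for the flat array fragments of Alberti, Ghilardi and Pagani~\cite{agp}, which count definable sets of indices in order to express the threshold conditions of fault-tolerant distributed algorithms. The latter reduction rests on a theorem of Apelt~\cite{apelt} and Schweikardt~\cite{sch}: counting over \emph{one} variable can be eliminated from Presburger arithmetic.

The restriction to one variable is a real limitation. Processes are indices, but messages and links are pairs of indices, and binary function symbols are set aside in~\cite{agp}. The obstacle is that the number of points of a rectangle is a product, so that comparing a count of pairs with a variable leads to an undecidable theory~\cite{chm,hk}. Sums over arrays that share variables with the surrounding formula are undecidable for the same reason~\cite{raya}. Two ways around the obstacle are known. One can keep the quantifiers and compare counts of tuples only with numerals, or modulo numerals~\cite{hk}. Or one can give up quantifier alternation and solve systems of linear constraints and inequalities $x\leq yz$~\cite{gmwk}, possibly together with inequalities $x\leq y^z$~\cite{ko}.

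In this paper we show that variable bounds and quantifier alternation can be had together. We close Presburger formulae under $\wedge,\vee,\exists,\forall$ and under the operation
\[
\phi\ \longmapsto\ t\leq\sharp\{x_1,\dots,x_k\mid\phi\},
\]
where $t$ is a linear term and $k$ is arbitrary. We also admit atoms $t\leq f(\bar y)$, for any computable function $f$ of effectively superlinear growth. Our main result (Theorem~\ref{thm:main}) is that \emph{the resulting logic is decidable}. More precisely, from a sentence one can compute a number $T$ such that its truth value does not change if only the points lying on $T$ lines are counted in each set, and $f$ is cut off at slope $T$. This turns the sentence into a Presburger sentence.

The logic defines sets that are not semilinear, so the proof cannot translate subformulae one by one into Presburger arithmetic. We use instead a back-and-forth argument in a nonstandard model. Presburger formulae can detect that one number is infinitely larger than another, but not by how much. We can therefore shrink infinite ratios until every nonlinear bound that was true becomes true for a linear reason. The main work is to do this compatibly with both quantifiers, and with the counting of sets about which nothing is known except that they are definable.

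After fixing the syntax (Section~\ref{sec:prel}), we prove the main theorem (Section~\ref{sec:main}) and apply it to arrays (Section~\ref{sec:arrays}). Section~\ref{sec:ex} gives an example and shows that one-sidedness cannot be relaxed. Related work is discussed in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prel}

Variables range over $\Z$. The letter $t$ denotes linear terms with integer coefficients. \emph{Presburger formulae} are the first-order formulae built from linear inequalities and from congruences modulo numerals. They admit effective quantifier elimination. The expression $\sharp\{\bar x\mid\phi\}$ binds $\bar x=x_1,\dots,x_k$ and denotes the number, possibly infinite, of tuples in $\Z^k$ satisfying $\phi$. We write $\|\bar y\|=\max_i|y_i|$. We use the following result of~\cite{apelt,sch}.

\begin{theorem}\label{thm:unary}
Given a Presburger formula $\alpha$ and a single variable $x$, one can compute Presburger formulae equivalent to $t=\sharp\{x\mid\alpha\}$ and to $t\leq\sharp\{x\mid\alpha\}$.
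\end{theorem}

\subsection{One-sided formulae}

A function $f:\Z^k\to\N$ is \emph{superlinear} if it is computable and there is a computable $e$ such that $f(\bar y)\geq n\|\bar y\|$ whenever $\|\bar y\|\geq e(n)$. It is specified by programs for $f$ and $e$. Examples are $2^{|y|}$, $|y|!$ and $|y|\lceil\log_2(|y|+1)\rceil$.

\begin{definition}
\emph{Lower formulae} are generated by the grammar
\[
\phi::=\alpha\ \mid\ t\leq f(\bar y)\ \mid\ \phi\wedge\phi\ \mid\ \phi\vee\phi\ \mid\ \exists x\,\phi\ \mid\ \forall x\,\phi\ \mid\ t\leq\sharp\{\bar x\mid\phi\},
\]
where $\alpha$ is a Presburger formula and $f$ is superlinear. \emph{Upper formulae} are the negations of lower formulae. A formula is \emph{one-sided} if it is lower or upper.
\end{definition}

Up to De Morgan's laws, upper formulae are also closed under $\wedge,\vee,\exists,\forall$. For $u,v\geq0$, the inequality $t\leq uv$ is the lower formula
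\[
t\leq\sharp\{x_1,x_2\mid0\leq x_1<u\wedge0\leq x_2<v\}.
\]
By naming lower bounds for subterms we obtain $t\leq P(\bar y)$, for every polynomial $P$ with coefficients in $\N$ and nonnegative arguments. We also obtain $t\leq u^v$ for $u,v\geq0$: the cases $u\leq1$ and $v\leq1$ are linear, and $(|y_1|+2)^{|y_2|+2}$ is superlinear.

\subsection{Linear approximations}

A \emph{line} is a set $\{\bar o+\lambda\bar d\mid\lambda\in\Z\}$ with $\bar o,\bar d\in\Z^k$ and $\bar d\neq0$. Its \emph{height} is $\|\bar d\|$. For $X\subseteq\Z^k$ and $T\geq1$, let $\sharp_TX$ be the supremum of $|X\cap\Lambda|$, where $\Lambda$ is a union of at most $T$ lines of height at most $T$.

\begin{definition}
The \emph{approximation} $\phi^T$ of a lower formula $\phi$ is obtained by replacing every $\sharp$ with $\sharp_T$, and every $f(\bar y)$ with $\min(f(\bar y),\,T\|\bar y\|+T)$.
\end{definition}

\begin{lemma}\label{lem:approx}
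For each integer $T\geq1$, the implications $\phi^T\to\phi^{T+1}$ and $\phi^T\to\phi$ are valid, and one can compute a Presburger formula equivalent to $\phi^T$.
\end{lemma}

\begin{proof}
The implications follow by induction, because all constructs of the grammar are monotone. The translation is also by induction. The function $\min(f(\bar y),T\|\bar y\|+T)$ equals $T\|\bar y\|+T$ outside a computable finite set, on which it can be tabulated.

Now let $\alpha$ be a Presburger formula. Then $t\leq\sharp_T\{\bar x\mid\alpha\}$ says that there are lines $\bar o_j+\Z\bar d_j$ of height at most $T$ and integers $z_j$, for $1\leq j\leq T$, such that $t\leq\sum_jz_j$ and, for each $j$, at least $z_j$ values of $\lambda$ give a point $\bar o_j+\lambda\bar d_j$ that satisfies $\alpha$ and lies on no earlier line. There are finitely many choices for the $\bar d_j$, so Theorem~\ref{thm:unary} applies.
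\end{proof}

\section{Deciding one-sided sentences}\label{sec:main}

Fix a lower sentence $\phi$. Our aim is to compute a $T$ for which $\phi\to\phi^T$ is true.

\subsection{Magnitudes}

Choose a computable increasing $F:\N\to\N$ such that, for every $f$ occurring in $\phi$ and all $u,\bar y$,
\begin{equation}\label{eq:F}
F(u)\geq u^2+2,\qquad f(\bar y)\leq F(\|\bar y\|),\qquad\|\bar y\|\geq F(u)\ \to\ f(\bar y)\geq u\|\bar y\|.
\end{equation}
Represent $F$ and the functions $f$ by $\Sigma_1$ formulae. Let $\Theta$ be Peano arithmetic together with the sentences saying that these formulae define total functions, that $F$ is increasing, and that~\eqref{eq:F} holds. The axioms of $\Theta$ are true and can be enumerated from $\phi$.

We read lower formulae in the language of $\Theta$ through the usual coding of finite sets: $t\leq\sharp\{\bar x\mid\psi\}$ says that some coded set of at least $t$ tuples consists of solutions of $\psi$. For $\sharp_T$ we require in addition that this set be covered by at most $T$ lines of height at most $T$. Thus $\phi^T$ is a single formula of arithmetic, with $T$ as a free variable.

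Let $\M$ be the ordered ring of integers of an $\omega$-saturated model of $\Theta$. \emph{Saturation} means that every finitely satisfiable set of formulae, with finitely many free variables and parameters, has a solution. The elements of $\Z\subset\M$ are \emph{standard}, and those above $\Z$ are \emph{infinite}. Bounded definable subsets of $\M^k$ are coded, so they have a cardinality in $\M$. We fix an infinite $T\in\M$.

We compare positive elements $u,v$ of the fraction field of $\M$ in two ways. First, $u\ll v$ means that $pu<v$ for all standard $p$. If neither $u\ll v$ nor $v\ll u$, we write $u\asymp v$ and say that $u,v$ have the same \emph{scale}. Second, consider the total preorder ``$\lceil u\rceil\leq F^p(\lceil v\rceil)$ for some standard $p$'', where $F^p$ is the $p$-th iterate. The class $[u]$ of $u$ is its \emph{magnitude}. This is a variant of the skies of nonstandard arithmetic~\cite{puritz}. Since $F$ maps standard numbers to standard numbers, the least magnitude, written $0$, consists of the numbers with a standard upper bound. We have:
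\begin{description}
\item[(M1)] $[uv]\leq\max([u],[v])$, with equality if $u,v\geq1$. Moreover $u\ll v$ iff $[v/u]>0$.
\item[(M2)] Magnitudes are densely ordered, and there is no greatest one.
\item[(M3)] Call $\kappa\in\M$ \emph{divisible} if every standard positive integer divides it. For each magnitude $\mu>0$ there is a divisible $\kappa>0$ with $[\kappa]<\mu$.
\end{description}
Here (M1) follows from $F(u)\geq u^2$, and the other two follow from saturation. For instance, if $[u]<[v]$, then finitely many of the conditions $F^p(\lceil u\rceil)<w$ and $F^p(w)<\lceil v\rceil$ are met by an iterate of $F$ at $\lceil u\rceil$. Finitely many of the conditions in (M3) are met by a standard factorial.

\subsection{Compressions}

For a finite tuple $\bar a$ from $\M$, let $\spn{\bar a}$ be the $\Q$-vector space spanned by $1$ and $\bar a$. Write $\bar a\equiv\bar a'$ if the two tuples satisfy the same Presburger formulae. By quantifier elimination, this means that corresponding entries have the same residues modulo all standard numbers, and that $1\mapsto1$, $\bar a\mapsto\bar a'$ extends to an isomorphism of ordered vector spaces. We denote this isomorphism by $u\mapsto u'$.

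Elements of different scales are linearly independent, so $\spn{\bar a}$ has finitely many scales. Choose representatives $1=s_0\ll s_1\ll\dots\ll s_m$ in $\spn{\bar a}\cap\M$. The $i$-th \emph{gap} consists of the $\delta$ with $s_{i-1}\ll\delta\ll s_i$; for $i=m+1$ we omit the upper condition. For $i\leq m$, the \emph{width} of the gap is $g_i=[s_i/s_{i-1}]$. By (M1), $[s_l]=\max(g_1,\dots,g_l)$. If $\bar a\equiv\bar a'$, we put $g'_i=[s'_i/s'_{i-1}]$.

\begin{definition}
A pair $(\bar a,\bar a')$ is a \emph{compression} if $\bar a\equiv\bar a'$ and, for all $1\leq l<j\leq m$,
\begin{equation}\label{eq:comp}
g_j\leq[s_l]\ \Longrightarrow\ g'_j<\min([s'_l],[T]).
\end{equation}
\end{definition}

Condition~\eqref{eq:comp} depends only on the two sequences of widths. It is equivalent to the following condition on all positive $u,v,w\in\spn{\bar a}$:
\begin{equation}\label{eq:comp2}
1\ll w\leq v\ \text{ and }\ [u/v]\leq[w]\ \Longrightarrow\ [u'/v']<\min([w'],[T]).
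\end{equation}
Indeed, if $v\ll u$ then $[u/v]$ is the largest width between $v$ and $u$, and likewise on the primed side. Otherwise $[u'/v']=0$. From~\eqref{eq:comp2} we see that deleting corresponding entries from a compression leaves a compression.

Let $\bar a\equiv\bar a'$ and $b\in\M$. By saturation there is $b'$ with $\bar ab\equiv\bar a'b'$. The space $\spn{\bar a,b}$ has at most one new scale, since eliminating $b$ between two elements of different new scales would put the larger scale in $\spn{\bar a}$. Suppose there is a new scale. Represent it by $\delta=pb+a>0$, where $p\neq0$ is standard and $a$ is an integer combination of $1,\bar a$. The sign of $a_0+c\delta$, for $a_0\in\spn{\bar a}$ and $c\in\Q$, is that of its dominant summand. Hence:
\begin{description}
\item[(G1)] The Presburger type of $b$ over $\bar a$ is determined by the gap containing $\delta$ and by the residues of $b$.
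\item[(G2)] We can choose $b'$ so that $\delta'\asymp\sigma$, for any given $\sigma$ in the corresponding primed gap.
\end{description}
For (G2), add to $b'$ a suitable multiple of a positive divisible $\kappa\ll\sigma$, and use (G1). Both facts also hold with the two sides exchanged.

Given a compression, call a positive magnitude \emph{negligible} if it is smaller than $[T]$ and than all $g_j$ and $g'_j$.

\begin{lemma}\label{lem:bf}
Let $(\bar a,\bar a')$ be a compression.
\begin{description}
\item[{\rm(i)}] For every $b$ there is $b'$ such that $(\bar ab,\bar a'b')$ is a compression. If $m\geq1$, we can arrange that the first primed width is still $g'_1$.
\item[{\rm(ii)}] For every $b'$ there is $b$ such that $(\bar ab,\bar a'b')$ is a compression.
\item[{\rm(iii)}] Suppose that $\bar a\bar b\equiv\bar a'\bar b'$ and that $\bar b$ adds exactly one scale $\delta$, lying in a gap $i\leq m$. If $[s_i/\delta]$ and $[s'_i/\delta']$ are negligible, then $(\bar a\bar b,\bar a'\bar b')$ is a compression with first primed width $g'_1$.
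\end{description}
\end{lemma}

\begin{proof}
If no scale is added, any element of the right Presburger type will do. Otherwise let the new scale lie in gap $i$. By (G2) we only have to choose a matching scale and check the new instances of~\eqref{eq:comp}. These concern the two parts into which the gap is split, and the later gaps when $\delta$ plays the role of $s_l$. Write $h=[\delta/s_{i-1}]$.

(i) We are given $\delta$, and there are three cases.

\emph{Suppose $i=m+1$.} Take $[\delta'/s'_m]$ negligible. The new gap satisfies all its conclusions in~\eqref{eq:comp}, and there is no later gap.

\emph{Suppose $i\leq m$, and either $h=g_i$ or $h>[s_{i-1}]$.} Take $[s'_i/\delta']$ negligible, so that $[\delta'/s'_{i-1}]=g'_i$ and $[\delta']=[s'_i]$. The lower part of the gap either has the same two widths as the old gap, or satisfies no premise of~\eqref{eq:comp}. The upper part satisfies all its conclusions. If a later gap has $g_j\leq[\delta]$, then $g_j\leq[s_i]$, and so $g'_j<\min([\delta'],[T])$. This argument also proves (iii).

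\emph{Suppose $i\leq m$, $h<g_i$ and $h\leq[s_{i-1}]$.} Then $i\geq2$. Take $[\delta'/s'_{i-1}]$ negligible. The lower part satisfies all its conclusions. The upper part has widths $g_i,g'_i$, and we have $[\delta]=[s_{i-1}]$ and $[\delta']=[s'_{i-1}]$. So the remaining instances repeat old ones.

In each case the first primed width is unchanged when $m\geq1$.

(ii) We are given $\delta'$, and again there are three cases.

\emph{Suppose $i=m+1$.} Take $h>[s_m]$. No new premise holds.

\emph{Suppose $i\leq m$ and $g_i\leq[s_{i-1}]$.} Take $\delta\asymp\lfloor\sqrt{s_{i-1}s_i}\rfloor$. Both parts have width $g_i$ and primed width at most $g'_i$. Moreover $[\delta]=[s_{i-1}]$ and $[\delta']\geq[s'_{i-1}]$. So every new instance follows from an old one.

\emph{Suppose $i\leq m$ and $g_i>[s_{i-1}]$.} By (M2), take $h$ greater than $[s_{i-1}]$ and smaller than every $g_j$ that exceeds $[s_{i-1}]$. The two parts have widths $h>[s_{i-1}]$ and $g_i>h=[\delta]$, so they satisfy no premise. If a later gap has $g_j\leq[\delta]$, then $g_j\leq[s_{i-1}]$. Hence $i\geq2$ and $g'_j<\min([s'_{i-1}],[T])\leq\min([\delta'],[T])$.
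\end{proof}

\subsection{Compressions preserve lower bounds on counts}

We first choose coordinates in which a point can be moved without changing its type. A \emph{form} is a linear combination of $\bar x,\bar a,1$ with standard integer coefficients.

\begin{lemma}\label{lem:coord}
For all $\bar a$ and $\bar b\in\M^k$ there are forms $\xi_1,\dots,\xi_r$ whose values at $\bar b$ are infinite, are listed in decreasing order, and are a basis of $\spn{\bar a,\bar b}$ modulo $\spn{\bar a}$. They can be chosen so that
\begin{equation}\label{eq:coord}
\bar b=\bar o+\xi_1(\bar b)\bar d_1+\dots+\xi_r(\bar b)\bar d_r,
\end{equation}
with $\bar o\in\spn{\bar a}^k$ and linearly independent $\bar d_e\in\Q^k$, and so that the following hold.
\begin{description}
\item[{\rm(i)}] Every scale of $\spn{\bar a,\bar b}$ is a scale of $\spn{\bar a}$ or the scale of some $\xi_e(\bar b)$.
\item[{\rm(ii)}] If each $\epsilon_e$ is divisible and $0\leq\epsilon_e\ll\xi_e(\bar b)$, then $\bar b+\sum_e\epsilon_e\bar d_e$ has the same Presburger type over $\bar a$ as $\bar b$, and gives the same scales.
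\end{description}
\end{lemma}

\begin{proof}
Let $\Q=V_0\subset V_1\subset\cdots$ be the subspaces of $\spn{\bar a,\bar b}$ consisting of the elements whose absolute value is of at most a given scale. For each $j\geq1$ choose a basis of $V_j$ modulo $V_{j-1}+(V_j\cap\spn{\bar a})$. After clearing denominators, changing signs and sorting, all these elements together are the $\xi_e(\bar b)$. With $\spn{\bar a}$ they span $\spn{\bar a,\bar b}$.

By construction, the absolute value of a sum $a+\sum_ec_e\xi_e(\bar b)$, with $a\in\spn{\bar a}$ and $c_e\in\Q$ not all zero, has the scale of its largest summand. This gives independence and (i). Expanding $\bar b$ in the basis gives~\eqref{eq:coord}. Applying the forms to~\eqref{eq:coord} shows that translation by $\bar d_e$ increases $\xi_e$ by one and fixes the other forms of the basis. The translation in (ii) therefore changes each such sum by an amount of smaller scale. It preserves signs and scales, and it preserves residues because the $\epsilon_e$ are divisible.
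\end{proof}

\begin{lemma}\label{lem:count}
Let $(\bar a,\bar a')$ be a compression, let $S\subseteq\M^k$ be coded, and let $S'\subseteq\M^k$ be definable with parameters. Assume that
\begin{equation}\label{eq:transfer}
\text{if $(\bar a\bar b,\bar a'\bar b')$ is a compression and $\bar b\in S$, then $\bar b'\in S'$.}
\end{equation}
Then $t\leq|S|$ implies $t'\leq\sharp_TS'$, for every $t\in\spn{\bar a}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bf} we may add to $\bar a$ an infinite $N$ with $S\subseteq[-N,N]^k$. This preserves~\eqref{eq:transfer}. Call $c'$ an \emph{image} of $c$ if $(\bar ac,\bar a'c')$ is a compression. Such a compression can be extended to any further elements, on either side, and linear inequalities then pass from the elements to their images.

A \emph{cell} $U$ is a subset of the box $[-N,N]^k$ given by the signs of finitely many forms and by the residues of all coordinates modulo one standard number. Let $U'$ be given by the same conditions over $\bar a'$. Call $U$ \emph{good} if
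\[
c'\leq\sharp_{T/p}(S'\cap U')
\]
for every image $c'$ of $c=|S\cap U|$ and every standard $p\geq1$. It suffices to prove that the box is good.

If a cell $U$ is partitioned into a standard number $q$ of good cells $U^{(j)}$, then it is good. To see this, extend an image of $|S\cap U|$ to images $c'_j$ of the numbers $|S\cap U^{(j)}|$. The primed cells partition $U'$, so
\[
c'=\sum_jc'_j\leq\sum_j\sharp_{T/(pq)}(S'\cap U^{(j)\prime})\leq\sharp_{T/p}(S'\cap U').
\]

Suppose that the box is not good. Split it successively according to the sign of each form and the residues modulo each standard factorial, always keeping a part that is not good. We obtain cells $U_0\supseteq U_1\supseteq\cdots$, none of them good, which eventually fix every sign and every residue. Put $U_\infty=\bigcap_nU_n$ and $U'_\infty=\bigcap_nU'_n$. Then $\bar a\bar b\equiv\bar a'\bar b'$ for all $\bar b\in U_\infty$ and $\bar b'\in U'_\infty$. A cell that misses $S$ is good, so $U_\infty$ meets $S$ by saturation.

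Apply Lemma~\ref{lem:coord} to a point of $U_\infty$. The resulting forms work for all points of $U_\infty$ and, read over $\bar a'$, for all points of $U'_\infty$. After discarding finitely many cells, we may assume that~\eqref{eq:coord} and $\xi_1\geq\dots\geq\xi_r\geq1$ hold throughout every $U_n$, and correspondingly throughout every $U'_n$.

If $r\leq1$, then $U_n$ and $U'_n$ are arithmetic progressions with a standard difference. Each lies on one line of standard height, so $\sharp_{T/p}(S'\cap U'_n)=|S'\cap U'_n|$. Also, ``$U_n$ has $u$ elements'' is then a Presburger condition on $\bar a,u$, so the only image of $|U_n|$ is $|U'_n|$. In particular $U'_n\subseteq S'$ would make $U_n$ good. Thus
\begin{equation}\label{eq:miss}
U'_n\setminus S'\neq\emptyset\ \text{ for all $n$, if $r\leq1$.}
\end{equation}
We now reach a contradiction in each of three cases.

\medskip\noindent\emph{Case 1: $r\leq1$, and the points of $U_\infty$ add no scale.}
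By~\eqref{eq:miss} and saturation there is $\bar b'\in U'_\infty\setminus S'$. Together with any $\bar b\in S\cap U_\infty$ it gives a compression, contrary to~\eqref{eq:transfer}.

\medskip\noindent\emph{Case 2: $r=1$, and on $U_\infty$ the form $\xi=\xi_1$ takes values in a gap $i$.}
Since the cells lie in the box, $i\leq m$. We may assume that $\xi<s_i$ on all $U_n$.

We use the following observation. Let $\bar b\in U_n$, and suppose that $\beta=\xi(\bar b)$ lies in gap $i$. Choose a positive divisible $\kappa$ of magnitude below $[\beta/s_{i-1}]$ and $[s_i/\beta]$. The $\beta$ points
\[
\bar b+j\kappa\bar d_1\qquad(1\leq j\leq\beta)
\]
have $\xi$-values between $\beta$ and $(\kappa+1)\beta$. They give the same widths as $\bar b$, and by (G1) they have the same type. So they lie in $U_n$, and each can replace $\bar b$ in a compression $(\bar a\bar b,\bar a'\bar b')$. The same holds on the primed side.

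Let $\beta_n$ be the maximum of $\xi$ on $S\cap U_n$, and let $\gamma'_n$ be its maximum on $U'_n\setminus S'$. Both sequences are nonincreasing. For each standard $p$, the cells eventually impose $\xi>ps_{i-1}$. Hence $\beta_n\gg s_{i-1}$ and $\gamma'_n\gg s'_{i-1}$ for all $n$.

Suppose that $\beta_n\ll s_i$ for some $n$. Let $c'$ be any image of $c=|S\cap U_n|$, and extend the compression to the point of $S$ attaining $\beta_n$. Since $\xi$ is positive and injective on $U_n$, we have $c\leq\beta_n$, and so $c'\leq\beta'_n$. The observation on the primed side and~\eqref{eq:transfer} give $\beta'_n$ points of $S'\cap U'_n$. So $U_n$ is good, which is false.

Suppose next that $\gamma'_n\ll s'_i$ for some $n$. Given an image $c'$ of $c$, use Lemma~\ref{lem:bf}(ii) to match the point attaining $\gamma'_n$ with a point of $U_n$, whose $\xi$-value we call $\gamma_n$. The observation and~\eqref{eq:transfer} give $\gamma_n$ points of $U_n\setminus S$. Therefore $c\leq|U_n|-\gamma_n$, and
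\[
c'\leq|U'_n|-\gamma'_n\leq|S'\cap U'_n|.
\]
Again $U_n$ would be good.

It follows that $\beta_n\asymp s_i$ and $\gamma'_n\asymp s'_i$ for all $n$. Fix $\rho\in\M$ of negligible magnitude. By saturation there are $\bar b\in S\cap U_\infty$ and $\bar b'\in U'_\infty\setminus S'$ with $s_i\leq\rho\,\xi(\bar b)$ and $s'_i\leq\rho\,\xi(\bar b')$. They give a compression by Lemma~\ref{lem:bf}(iii), contrary to~\eqref{eq:transfer}.

\medskip\noindent\emph{Case 3: $r\geq2$.}
Define the \emph{weight} of a point to be $\xi_1\xi_2^{\,r}$, and let $W_n$ be the largest weight in $S\cap U_n$. A point of $U_n$ is determined by its $\xi$-values. So at most $w^{r-2}\cdot W_n/w^r$ points of $S\cap U_n$ have $\xi_2=w$. Summing over $w$ gives $|S\cap U_n|\leq2W_n$. Since $U_n$ is not good, there are an image $W'_n$ of $W_n$ and a standard $p_n$ with
\begin{equation}\label{eq:bad}
\sharp_{T/p_n}(S'\cap U'_n)<2W'_n.
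\end{equation}

We claim that there are an index $n$, a point $\bar b\in S\cap U_\infty$ of weight $W$, and a compression $(\bar aW\bar b,\bar a'W'\bar b')$ such that
\begin{equation}\label{eq:claim}
[W'_n/W']<\mu,\qquad\text{where }\mu=\min([\xi_2(\bar b')],[T]).
\end{equation}
The $W_n$ are infinite, because $S\cap U_\infty\neq\emptyset$. For all $n$ in some infinite set $I$, they either have one scale $s_i$ with $i\geq1$, or lie in one gap.

Suppose that $W_n\asymp s_i$ for $n\in I$, and fix $\rho$ of negligible magnitude. Saturation gives $\bar b\in S\cap U_\infty$ whose weight satisfies $s_i\leq\rho W$. Also $W\leq W_n$. If $W\asymp s_i$, choose $W'$ by Lemma~\ref{lem:bf}(i). Otherwise choose it with $[s'_i/W']$ negligible, by (G2) and Lemma~\ref{lem:bf}(iii). Then extend to $\bar b$ by Lemma~\ref{lem:bf}(i). All these steps keep the first primed width equal to $g'_1$, so $[\xi_2(\bar b')]\geq g'_1$. For $n\in I$, the magnitude $[W'_n/W']$ is zero or negligible, which proves~\eqref{eq:claim}.

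Suppose instead that the $W_n$, for $n\in I$, lie in one gap. Insert $W_n$ into the chain $s_0,\dots,s_m$. By shrinking $I$, we may assume that the same premises of~\eqref{eq:comp} fail for all these extended chains. A failing premise has the shape $[u/v]>[w]$, with $u,v,w$ in the chain. It is expressed by the first-order conditions $\lceil u/v\rceil>F^p(w)$, for all standard $p$. Membership in the gap is also expressed by a set of first-order conditions. The points of maximal weight in $S\cap U_n$, for $n\in I$, satisfy all these conditions. By saturation, some $\bar b\in S\cap U_\infty$ has a weight $W$ that lies in the same gap and makes the same premises fail. Every premise true for $W$ is then true for $W_n$. So for any $n\in I$, (G2) gives an image $W'\asymp W'_n$ of $W$. Extend the compression to $\bar b$. Since $[W'_n/W']=0$, the claim is proved.

Write $x_e=\xi_e(\bar b')$. We have $[W/\xi_1(\bar b)]=[\xi_2(\bar b)]$, so~\eqref{eq:comp2} gives $[W'/x_1]<\mu$. With~\eqref{eq:claim} this yields
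\begin{equation}\label{eq:small}
[W'_n/x_1]<\mu.
\end{equation}
Choose a positive divisible $\kappa$ with $[\kappa]<\mu$. By Lemma~\ref{lem:coord}(ii) and~\eqref{eq:transfer}, all the points
\[
\bar b'+j_1\kappa\bar d_1+j_2\kappa\bar d_2\qquad(0\leq j_1\leq x_1/\kappa^2,\quad0\leq j_2\leq x_2/\kappa^2)
\]
belong to $S'\cap U'_n$. Those with the same $j_2$ lie on one line of standard height. Hence
\[
\sharp_{T/p_n}(S'\cap U'_n)\ \geq\ x_1\cdot\frac{\lfloor\min(x_2/\kappa^2,\,T/p_n)\rfloor}{\kappa^2}.
\]
By (M1) the fraction has magnitude $\mu$. By~\eqref{eq:small} the right-hand side therefore exceeds $2W'_n$, contrary to~\eqref{eq:bad}.
\end{proof}

\subsection{The decision procedure}

\begin{theorem}\label{thm:main}
Given a lower sentence $\phi$, one can compute $T_0\in\N$ such that $\phi$ is equivalent to $\phi^{T_0}$. Consequently, satisfiability and validity of one-sided formulae are decidable.
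\end{theorem}

\begin{proof}
With $\M$ and $T$ as above, we show by induction on the subformulae $\psi$ of $\phi$ that, for every compression $(\bar a,\bar a')$,
\[
\M\models\psi(\bar a)\quad\Longrightarrow\quad\M\models\psi^T(\bar a').
\]
Presburger formulae are preserved because $\bar a\equiv\bar a'$. Conjunction and disjunction are immediate. The quantifiers $\exists$ and $\forall$ are handled by parts (i) and (ii) of Lemma~\ref{lem:bf}, respectively.

For $t\leq\sharp\{\bar x\mid\chi\}$, let $S$ be a coded set of at least $t$ solutions of $\chi(\bar a,\bar x)$, and let $S'$ be the set of solutions of $\chi^T(\bar a',\bar x)$. The induction hypothesis gives~\eqref{eq:transfer}, so Lemma~\ref{lem:count} applies.

For $t\leq f(\bar y)$ we may assume $t>0$. Put $z=\|\bar y\|$. If $z$ is standard, then so are $f(\bar y)$ and $t$. In that case $\bar y'=\bar y$ and $t'=t\leq T$. If $z$ is infinite, then $[t/z]\leq[z]$ by~\eqref{eq:F}. By~\eqref{eq:comp2}, the number $u=\lceil t'/z'\rceil$ has magnitude below $[z']$ and $[T]$. Thus $u\leq T$ and $F(u)\leq z'$, and~\eqref{eq:F} gives $t'\leq uz'\leq\min(f(\bar y'),Tz')$. This completes the induction.

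The pair of empty tuples is a compression. So if $\M\models\phi$, then $\M\models\phi^T$ for \emph{every} infinite $T$. By induction in $\M$ there is a least $T\geq1$ with $\M\models\phi^T$. It is standard, since otherwise $T-1$ would be infinite too.

Every model has an $\omega$-saturated elementary extension. We have therefore shown that $\Theta\cup\{\phi\}\cup\{\neg\phi^1,\neg\phi^2,\dots\}$ has no model. By compactness and completeness, there is $T_0\in\N$ with
\[
\Theta\vdash\phi\to\phi^1\vee\dots\vee\phi^{T_0}.
\]
We find such a $T_0$ by enumerating proofs. The axioms of $\Theta$ are true, so Lemma~\ref{lem:approx} shows that $\phi$ is equivalent to $\phi^{T_0}$ over $\Z$. The same lemma turns $\phi^{T_0}$ into a Presburger sentence, which we can decide. Finally, the existential and the universal closure of a one-sided formula are one-sided sentences.
\end{proof}

\begin{corollary}\label{cor:witness}
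If $\phi$ is lower and $\forall\bar y\,\exists z\,\phi(\bar y,z)$ is true, then one can compute a Presburger-definable function $g$ such that $\forall\bar y\,\phi(\bar y,g(\bar y))$ is true.
\end{corollary}

\begin{proof}
Compute $T_0$ such that $\forall\bar y\,\exists z\,\phi^{T_0}$ is true. Let $g(\bar y)$ be the first solution of $\phi^{T_0}$ in the order $0,1,-1,2,-2,\dots$, and apply Lemma~\ref{lem:approx}.
\end{proof}

\section{Flat array fragments}\label{sec:arrays}

As in~\cite{agp}, a variable $N\geq0$ gives the size of the system. A $k$-ary array is a function from $[0,N)^k$ to $\Z$. In this section the index variables $x,\bar x$ range over $[0,N)$. We eliminate array quantifiers up to \emph{equivalence}, so the formulae obtained can be used inside one-sided sentences with further quantifiers and counts.

\begin{definition}
An \emph{E-flat formula of arity $k$} has the shape
\begin{equation}\label{eq:flat}
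\exists\ta\,\Big(\forall\bar x\,\psi_0(\bar x,\ta(\bar x),\bar y)\ \wedge\ \bigwedge_{l=1}^Kt_l\bowtie\sharp\{\bar x\mid\psi_l(\bar x,\ta(\bar x),\bar y)\}\Big),
\end{equation}
where $\ta$ is a tuple of $k$-ary arrays, the formulae $\psi_l(\bar x,\bar u,\bar y)$ contain no arrays, and $\bowtie$ is either $\leq$ throughout or $\geq$ throughout.
\end{definition}

A read $a(\bar y)=u$ at a named position is expressed by adding $\bar x=\bar y\to a(\bar x)=u$ to $\psi_0$. For $k=1$ and a Presburger formula $\beta$, the equation $z=\sharp\{x\mid\beta\}$ is the conjunction of $z\leq\sharp\{x\mid\beta\}$ and $N-z\leq\sharp\{x\mid\neg\beta\}$. So the E-flat formulae of~\cite{agp} reduce to the case where $k=1$ and all $\psi_l$ are Presburger formulae. The next proof extends the region decomposition used there.

\begin{theorem}\label{thm:flat}
Let $\psi_1,\dots,\psi_K$ be lower. If $\bowtie$ is $\leq$ and $\psi_0$ is lower, then~\eqref{eq:flat} is effectively equivalent to a lower formula. If $\bowtie$ is $\geq$ and $\psi_0$ is upper, then it is effectively equivalent to an upper formula. In both cases its satisfiability and validity are decidable.
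\end{theorem}

\begin{proof}
Let $\sigma$ range over the subsets of $\{1,\dots,K\}$, and $\Sigma$ over families of such subsets.

In the first case put $\eta_\sigma=\exists\bar u\,(\psi_0\wedge\bigwedge_{l\in\sigma}\psi_l)$. The entries at different positions can be chosen independently. So~\eqref{eq:flat} holds iff $\forall\bar x\,\eta_\emptyset$ holds and there are pairwise disjoint sets $X_\sigma\subseteq\{\bar x\mid\eta_\sigma\}$ whose sizes $v_\sigma$ satisfy $t_l\leq\sum_{\sigma\ni l}v_\sigma$ for all $l$. By Hall's marriage theorem, such sets exist for given $v_\sigma\geq0$ iff
\[
\sum_{\sigma\in\Sigma}v_\sigma\leq\sharp\Big\{\bar x\ \Big|\ \bigvee_{\sigma\in\Sigma}\eta_\sigma\Big\}\qquad\text{for every }\Sigma.
\]
Quantifying the $v_\sigma$ existentially gives a lower formula.

In the second case put $\eta_\sigma=\exists\bar u\,(\psi_0\wedge\bigwedge_{l\notin\sigma}\neg\psi_l)$, which is upper. Now~\eqref{eq:flat} holds iff there are $v_\sigma\geq0$, for $\sigma\neq\emptyset$, with two properties. First, $\sum_{\sigma\ni l}v_\sigma\leq t_l$ for all $l$. Second, every position can be given a label $\sigma$ for which $\eta_\sigma$ holds, in such a way that each $\sigma\neq\emptyset$ is used at most $v_\sigma$ times. By Hall's theorem, the second property is equivalent to
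\[
\sharp\Big\{\bar x\ \Big|\ \bigwedge_{\sigma\notin\Sigma}\neg\eta_\sigma\Big\}\leq\sum_{\sigma\in\Sigma}v_\sigma\qquad\text{for every $\Sigma$ with }\emptyset\notin\Sigma.
\]
These conditions are upper. Decidability follows from Theorem~\ref{thm:main}.
\end{proof}

A distributed system has both unary arrays $\ta$, for the states of processes, and binary arrays $\mathbf b$, for messages. Call a formula \emph{separated} if it is a Boolean combination of Presburger conditions on $(x_1,\ta(x_1),\bar y)$, on $(x_2,\ta(x_2),\bar y)$, and on $(\mathbf b(x_1,x_2),\bar y)$.

\begin{corollary}
Let the $\beta_j$ be Presburger formulae and let the $\gamma_l$ be separated. Then
\[
\exists\ta\,\exists\mathbf b\,\Big(\bigwedge_jz_j=\sharp\{x\mid\beta_j(x,\ta(x),\bar y)\}\wedge\forall x_1x_2\,\gamma_0\wedge\bigwedge_lt_l\bowtie\sharp\{x_1,x_2\mid\gamma_l\}\Big)
\]
is effectively equivalent to a lower formula if $\bowtie$ is $\leq$, and to an upper formula if $\bowtie$ is $\geq$.
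\end{corollary}

\begin{proof}
Partition $[0,N)$ into the Venn regions of all conditions on a single index, and quantify existentially over their sizes $v_1,v_2,\dots$. The existence of arrays $\ta$ giving these sizes is a Presburger condition, by the preceding proof for $k=1$ and Theorem~\ref{thm:unary}. Each $z_j$ is a sum of some of the $v_i$. The conditions on $\mathbf b$ depend only on the regions to which $x_1$ and $x_2$ belong. After permuting indices, we may therefore take the $i$-th region in them to be the interval $[v_1+\dots+v_{i-1},\,v_1+\dots+v_i)$. This removes $\ta$ from the $\gamma_l$, and Theorem~\ref{thm:flat} applies with $k=2$.
\end{proof}

In the \emph{simple} fragment of~\cite{agp}, the index occurs only as an argument of arrays. There we can also bound sums, although the variables $\bar y$ are shared with the surrounding formula.

\begin{theorem}\label{thm:sums}
Let $\ta$ be unary arrays and let the $\beta_j(\bar u,\bar y)$ be Presburger formulae. Then
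\[
\exists\ta\,\Big(\bigwedge_jz_j=\sharp\{x\mid\beta_j(\ta(x),\bar y)\}\ \wedge\ \bigwedge_lt_l\bowtie\sum_{x}|a_l(x)|\Big),
\]
where the $a_l$ are among $\ta$, is effectively equivalent to a lower formula if $\bowtie$ is $\leq$, and to an upper formula if $\bowtie$ is $\geq$.
\end{theorem}

\begin{proof}
We use the midpoint argument of Eisenbrand and Shmonin~\cite{es}. Assume that the $\beta_j$ are quantifier-free, and let $q$ be the product of their moduli. Fix the free variables. Colour a tuple $\bar u$ by the truth values of the inequalities in the $\beta_j$, the signs of its entries, and their residues modulo $2q$. The number of colours has a computable bound $J$ that does not depend on the free variables.

If two positions carry different tuples of the same colour, replace both by their midpoint. The midpoint is integral and satisfies the same atoms. All counts and all sums $\sum_x|a_l(x)|$ are unchanged, while the sum of the squares of all entries decreases. So the process stops, and at most $J$ different tuples remain.

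The formula therefore says that there are tuples $\bar u_1,\dots,\bar u_J$ and multiplicities $\lambda_i\geq0$ such that $\sum_i\lambda_i=N$, each $z_j$ is the sum of the $\lambda_i$ for which $\beta_j(\bar u_i,\bar y)$ holds, and $t_l\bowtie\sum_i\lambda_i|u_{il}|$ for all $l$. Only the last conditions are nonlinear. They are lower if $\bowtie$ is $\leq$, and upper otherwise.
\end{proof}

\section{Examples and limits}\label{sec:ex}

Consider a round in which each of $N$ processes sends a message to every process. Following the fault model of Santoro and Widmayer~\cite{sw}, assume that at most $B$ messages are lost in total. A process is blocked if it receives fewer than $q$ messages. Let $a(x)$ be the number of messages that process $x$ misses. The statement $\mathit{Ok}(N,B,q,m)$, that at most $m$ processes can be blocked, is the negation of
\[
\exists a\,\Big(\sharp\{x\mid0\leq a(x)\leq N\}=N\ \wedge\ \sharp\{x\mid a(x)>N-q\}>m\ \wedge\ B\geq\sum_x|a(x)|\Big).
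\]
For $1\leq q\leq N$ and $0\leq m<N$, it amounts to $B<(m+1)(N-q+1)$. This relation is not Presburger-definable, so it lies beyond the fragments of~\cite{agp}. By Theorem~\ref{thm:sums}, $\mathit{Ok}$ is equivalent to a lower formula. For any Presburger resilience condition $\alpha$, we can thus decide whether a suitable majority threshold always exists:
\[
\forall N\,\forall B\,\forall m\,\big(\alpha(N,B,m)\to\exists q\,(N<2q\wedge q\leq N\wedge\mathit{Ok}(N,B,q,m))\big).
\]
If it does, Corollary~\ref{cor:witness} computes a Presburger-definable choice of $q$. The same method applies to bounded model checking and to invariant checking, whenever the state predicates are simple flat formulae and the transitions are simple flat formulae conjoined with such budgets.

One-sided formulae are not closed under Boolean combinations, and this cannot be avoided.

\begin{theorem}
Satisfiability is undecidable for conjunctions of linear constraints over $\N$, inequalities $x\leq yz$, and a single inequality $x\geq yz$.
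\end{theorem}

\begin{proof}
By the unsolvability of Hilbert's tenth problem~\cite{mat}, it is undecidable whether a system of linear equations and equations $x_i=y_iz_i$ has a solution in $\N$. Using fresh variables, replace the latter equations by
\[
y_i+\tilde y_i=Y,\qquad x_i\leq y_iz_i,\qquad\tilde x_i\leq\tilde y_iz_i\qquad\text{for all $i$,}
\]
together with $X=\sum_i(x_i+\tilde x_i)$, $Z=\sum_iz_i$ and $X\geq YZ$. The displayed inequalities add up to $X\leq YZ$, so they must all be equalities. Conversely, a solution of the original system extends to the new one with $Y=\max_iy_i$.
\end{proof}

\section{Conclusions, related and further work}\label{sec:concl}

We have shown that counting of tuples, multiplication and superlinear functions can be added to Presburger arithmetic, with no restriction on quantifiers, as long as they are used on one side only. This gives complete procedures for flat array fragments that count messages as well as processes.

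Chistikov, Haase and Mansutti~\cite{chm} refine the elimination of unary counting quantifiers. Habermehl and Kuske~\cite{hk} decide counting of tuples with explicit thresholds and moduli. Both logics are closed under negation and define only Presburger sets. For arrays, Ghilardi and Pagani~\cite{gp} develop the elimination of array quantifiers, and Raya and Kun\v cak~\cite{rk} obtain NP bounds for cardinality constraints over power structures. Raya~\cite{raya} decides exact sums without shared variables, and proves undecidability with them. Theorem~\ref{thm:sums} recovers decidability when the sums are bounded on one side.

The closest predecessor of Theorem~\ref{thm:main} is the decision procedure of Givan, McAllester, Witty and Kozen~\cite{gmwk} for prequadratic inequalities, which was applied to images of sets under functions in~\cite{ypk}. Kobayashi and Ohsaki~\cite{ko} add exponentiation. Raya, Hamza and Kun\v cak~\cite{rhk} treat $x\leq y^n$ and $x\geq y^n$ separately, each in NP. These are results about existential formulae, and we know of no earlier extension to arbitrary alternation or to nested counting. Semenov's decidable expansions of Presburger arithmetic~\cite{sem} allow negation, but require unary functions of a special kind, such as $2^x$. Recent decidability results for polynomial predicates~\cite{bacik} bound the number of variables. Restricting cardinality bounds to one polarity is also the basis of Colcombet's cost monadic logic~\cite{col}. Our induction in Theorem~\ref{thm:main} is a back-and-forth form of the preservation of positive formulae under surjective homomorphisms~\cite{lyndon}.

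Our procedure finds $T_0$ by proof search, so it gives no complexity bound. An explicit bound on $T_0$ is the main question left open. It would also be useful to extend Theorem~\ref{thm:sums} to formulae that use the index arithmetically.

\end{document}
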